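\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,enumitem,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ang}{\tilde{\angle}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short route to the structure theory]{A Short Route to the Structure Theory of\\ $S$-concave Busemann Concave Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

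\begin{abstract}
We give a short, self-contained proof of the structure theorems of Han and Yin for finite-dimensional $S$-concave Busemann concave spaces. These theorems cover integer dimension, the measure contraction property, rectifiability, Banach tangent cones, the manifold part and the singular strata.

The starting point is that the sum of the distance functions from two opposite strainer points has a small Lipschitz constant. This is proved by a telescoping sum, and it replaces all limiting notions of angle. The self-improvement of strainers is not needed, and one argument controls both the measure and the dimension of the singular sets. That argument also shows that every singular stratum is a countable union of bi-Lipschitz images of Euclidean sets of the expected dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sect:intro}

\subsection{Strainers beyond Alexandrov geometry}
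\noindent
Burago, Gromov and Perelman \cite{BGP} described finite-dimensional Alexandrov spaces by means of \emph{strainers}, which are configurations of points whose distance functions serve as coordinates. Their arguments rest on angles and on the quadruple comparison. Neither is available in the same form in Finslerian spaces. Already in a normed plane, orthogonality need not be symmetric, and three comparison angles at a point may add up to more than $2\pi$. The purpose of this paper is to show that in such spaces the strainer method can be run on a few inequalities between distances.

\subsection{Busemann spaces with non-negative curvature}
\noindent
Two synthetic forms of non-negative curvature allow Finslerian examples. Ohta's \emph{$S$-concavity} \cite{Ohta09} bounds the second derivative of squared distance functions from above. \emph{Busemann concavity}, studied by Kell \cite{Kell}, says that contraction along geodesics by a factor $t$ shrinks distances by at most that factor. Both hold in Alexandrov spaces of non-negative curvature and in $\ell_p^n$ for $2\le p<\infty$.

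Kell obtained the measure contraction property for Busemann concave spaces that are assumed to carry a nontrivial Hausdorff measure. Han and Yin \cite{HY1} developed a structure theory under both curvature conditions together with local semi-convexity. In \cite{HY2} they removed the last assumption by means of a \emph{weak quadruple condition}. Theirs is the only earlier proof of the theorems below that we know of.

\subsection{Main results}
\noindent
All spaces are complete, separable and geodesic, and have more than one point. The constant $S\ge1$ is fixed. We write $\A(k,\delta)=\A(k,\delta,\delta)$ for the set of $(k,\delta,\delta)$-strained points; see Section~\ref{subsect:defs}. The following statements contain Theorems 1.1--1.4 of \cite{HY2}.

The first one concerns dimension and measure.

\begin{theorem}[Proposition~\ref{prop:MCP}]\label{thm:1}
Let $X$ be an $S$-concave Busemann concave space. The strainer number at every point equals $\dim_H X$, whether finite or infinite. If it is a finite number $n$, then $X$ has topological dimension $n$, every nonempty open set has Hausdorff dimension $n$, every ball has positive finite $\Hm^n$-measure, and $(X,\dd,\Hm^n)$ satisfies $\mathrm{MCP}(0,n)$.
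\end{theorem}

In the other three theorems, $X$ is an $S$-concave Busemann concave space of finite dimension $n$.

\begin{theorem}[Proposition~\ref{prop:rect} and Corollary~\ref{cor:convex}]\label{thm:2}
The space $X$ is $n$-rectifiable. At $\Hm^n$-almost every point, its tangent cone is unique and is an $n$-dimensional Banach space. If $X$ is also locally $p$-uniformly convex with $p\ge S+1$, then every tangent cone is uniquely geodesic, and every Banach tangent cone is $2$-uniformly smooth, $p$-uniformly convex and strictly convex.
\end{theorem}

\begin{theorem}[Theorem~\ref{thm:manifold}]\label{thm:3}
For $0<\delta<1/2$, the set $\A(n,\delta)$ is open, dense and of full $\Hm^n$-measure. For small $\delta$ it is a topological $n$-manifold.
\end{theorem}

\begin{theorem}[Theorem~\ref{thm:singular} and Corollary~\ref{cor:strata}]\label{thm:4}
Let $0<\delta<1/2$. The set $X\setminus\A(1,\delta)$ is discrete. For $1\le k\le n$, the set $X\setminus\A(k,\delta)$ is a countable union of bi-Lipschitz images of subsets of $\R^{k-1}$, and so has Hausdorff dimension at most $k-1$. Consequently $X$ is a disjoint union of sets $X_0,\dots,X_n$ with $\dim_H X_k\le k$, where $X_0$ is discrete and $X_n$ is an open dense topological $n$-manifold.
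\end{theorem}

The bi-Lipschitz decomposition in Theorem~\ref{thm:4} strengthens the dimension bound of \cite{HY2}.

\subsection{Ideas and new ingredients}
\noindent
We keep the strainers of \cite{HY2}, since the theorems are stated in terms of them. The proof is shorter for three reasons.

First, if $(p,q)$ is a $(1,\delta)$-strainer at $x$, then $\dd_p+\dd_q$ is $2\sqrt S\,\delta$-Lipschitz near $x$ (Proposition~\ref{prop:key}). This takes one use of $S$-concavity in each of two directions and a telescoping sum. It replaces the angles viewed from a point, the $S$-upper angles and their relaxed triangle inequality in \cite{HY2}. The weak quadruple condition itself follows in a few lines, although we never use it.

Second, we do not improve strainers. If $(m+1,\delta')$-strainers are absent from an open set, we apply the chart construction to an $(m,\delta)$-strainer with $\delta$ much smaller than $\delta'$. The definition of the strainer number already supplies one. This removes the dequeuing-and-enqueuing procedure of \cite[Lemma 4.9]{HY2}.

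Third, in a doubling $S$-concave space, any sequence converging to a point $x$ contains two terms that form an almost straight triple with $x$ (Lemma~\ref{lem:triple}). It follows that a strainer map is bi-Lipschitz on countably many pieces of the set where it cannot be extended. This one argument replaces the almost-everywhere extension of geodesics in \cite[Lemma 6.3]{HY2}, and also the spaces of directions and the counting in cylinders in \cite[Lemma 6.8]{HY2}. It gives rectifiability too, so the criterion for $\mathrm{MCP}$ spaces invoked in \cite[Section 5.2]{HY2} is not needed.

Several ideas come from earlier work. The auxiliary point in Proposition~\ref{prop:key} is suggested by the proof of \cite[Proposition 3.7]{HY2}. Obtaining a new strainer pair from a failure of injectivity goes back to \cite{BGP}. Openness is proved by a descent argument as in Lytchak \cite{Lytchak}, with the weighted $\ell_1$-norm of Fujioka--Gu \cite{FG1} and \cite{HY1}. Lemma~\ref{lem:triple} is related to \cite[Section 10]{BGP}, to \cite[Lemma 7.12]{HY1}, and to the angular total boundedness of Lebedeva--Ohta--Zolotov \cite{LOZ}. The scheme of cutting singular sets into bi-Lipschitz pieces is that of Lytchak--Nagano \cite{LN} for upper curvature bounds; see \cite{FG2} for its Busemann version, and Li--Naber \cite{LiN} for rectifiability of singular sets in Alexandrov spaces. The two consequences of Busemann concavity that we need are due to Kell \cite{Kell}, and we reprove them. Kirchheim's work \cite{Kirchheim} was used to find Banach tangent cones in \cite{HY1}.

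\medskip
\noindent\textbf{Organization}.
Section~\ref{sect:prelim} fixes notation and states the classical theorems that we quote. Section~\ref{sect:quadruple} proves the basic estimate, and Section~\ref{sect:strainers} applies it to strainer maps. Theorem~\ref{thm:1} is proved in Section~\ref{sect:measure}, and Theorems~\ref{thm:2}--\ref{thm:4} in Section~\ref{sect:singular}. Section~\ref{sect:problems} contains closing comments.

\section{Preliminaries}\label{sect:prelim}

\subsection{Basics from metric geometry}
\noindent
We write $|xy|=\dd(x,y)$ and $\dd_p=\dd(p,\cdot)$. Geodesics are shortest paths, and $[xy]$ denotes any geodesic from $x$ to $y$. A geodesic with endpoints in $B(x,r)$ stays in $B(x,2r)$. The Euclidean comparison angle at $x$ is $\ang pxq$. The space $\R^k$ carries the maximum norm $\|\cdot\|$.

A space is \emph{doubling} if, for each $\eta>0$, the $\eta r$-separated subsets of balls of radius $r$ have cardinality bounded independently of the ball. A space with a doubling measure is doubling, and a complete doubling space is proper. A space is \emph{$n$-rectifiable} if countably many Lipschitz images of subsets of $\R^n$ cover it up to an $\Hm^n$-null set.

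We quote four classical results.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F:Ek} (Ekeland \cite[Theorem 1.1]{Ekeland}.) Let $M$ be a complete metric space, $h:M\to[0,\infty)$ continuous, and $h(y_0)\le\eps\rho$ with $\eps,\rho>0$. Then there is $y\in M$ with $|yy_0|\le\rho$ such that $h(w)\ge h(y)-\eps|yw|$ for all $w\in M$.
\item\label{F:Ki} (Kirchheim \cite[Theorem 2]{Kirchheim}.) Let $g$ be a Lipschitz map from an open set $\Omega\subset\R^n$ to a metric space. For almost every $v\in\Omega$ there is a seminorm $N_v$ on $\R^n$ such that
\[
|g(a)g(b)|=N_v(a-b)+o(\|a-v\|+\|b-v\|)\qquad\text{as }a,b\to v .
\]
\item\label{F:Sz} (Szpilrajn; see \cite[Theorem 8.14]{Heinonen}.) The topological dimension of a separable metric space is at most its Hausdorff dimension.
\item\label{F:FM} (Federer--Morse \cite{FM}.) A continuous surjection between compact metric spaces has a Borel right inverse.
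\end{enumerate}

\subsection{$S$-concavity and Busemann concavity}

\begin{definition}[Curvature conditions]
The space $X$ is \emph{$S$-concave} if
\begin{equation}\label{eq:S}
|p\gamma(t)|^2\ge(1-t)|p\gamma(0)|^2+t|p\gamma(1)|^2-St(1-t)|\gamma(0)\gamma(1)|^2
\end{equation}
for all $p\in X$, $t\in[0,1]$ and constant-speed geodesics $\gamma:[0,1]\to X$. It is \emph{Busemann concave} if $|\gamma(t)\eta(t)|/t$ is non-increasing on $(0,1]$ for any two such geodesics with $\gamma(0)=\eta(0)$.
\end{definition}

As in \cite[Corollary 5.9]{HY2}, we call $X$ \emph{locally $p$-uniformly convex} if every point is the center of a ball in which
\begin{equation}\label{eq:p}
|y\gamma(\tfrac12)|^p\le\tfrac12|y\gamma(0)|^p+\tfrac12|y\gamma(1)|^p-2^{-p}|\gamma(0)\gamma(1)|^p
\end{equation}
holds for all points $y$ and constant-speed geodesics $\gamma$.

We use Ohta's form of $\mathrm{MCP}(0,n)$ \cite{Ohta07} for a measure $\mu$. Write $e_t(\gamma)=\gamma(t)$. For each point $x$ and each Borel set $A$ with $0<\mu(A)<\infty$, there must be a probability measure $\Pi$ on constant-speed geodesics starting at $x$ such that
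\[
(e_1)_*\Pi=\mu|_A/\mu(A),\qquad t^n\mu(A)\,(e_t)_*\Pi\le\mu\quad(0<t\le1).
\]

\subsection{Tangent cones}
\noindent
Let $X$ be Busemann concave and $x\in X$. Consider pairs $v=(\gamma,t)$, where $\gamma$ is a nontrivial unit-speed geodesic from $x$ and $t\ge0$. Put $\exp_\lambda v=\gamma(\lambda t)$, which is defined for small $\lambda>0$. By Busemann concavity,
\begin{equation}\label{eq:cone}
\dd_x(v,w):=\lim_{\lambda\searrow0}\frac{\dd(\exp_\lambda v,\exp_\lambda w)}{\lambda}
=\sup_{\lambda}\frac{\dd(\exp_\lambda v,\exp_\lambda w)}{\lambda},
\end{equation}
where the supremum is over all $\lambda$ for which both points are defined. The \emph{tangent cone} $T_xX$ is the complete metric space determined by this pseudometric. Its apex $o$ is represented by the pairs with $t=0$.

\begin{lemma}[Kell]\label{lem:cone}
If $X$ is doubling and Busemann concave, then $T_xX$ is proper and $(X,\dd/\lambda,x)\to(T_xX,\dd_x,o)$ in the pointed Gromov--Hausdorff sense as $\lambda\searrow0$.
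\end{lemma}

\begin{proof}
Fix $R,\eta>0$, and let $K$ be the set of pairs with $t\le R$. It is dense in $\bar B(o,R)$. On any finite subset of $K$, the map $\exp_\lambda$ into $(X,\dd/\lambda)$ has distortion tending to $0$. By doubling, $K$ is therefore totally bounded. Choose a finite $\eta$-net $F\subset K$ containing $o$. Every point of $\bar B(x,\lambda R)$ has the form $\exp_\lambda v$ with $v\in K$. So for small $\lambda$, \eqref{eq:cone} shows that $\exp_\lambda F$ is a $\lambda\eta$-net in $\bar B(x,\lambda R)$. Thus the ball $\bar B(o,R)$ and the rescaled ball $\bar B(x,\lambda R)$ have $\eta$-nets that are almost isometric, as required.
\end{proof}

\section{Weak quadruple comparison}\label{sect:quadruple}
\noindent
In this section and the next, $X$ is only assumed to be $S$-concave. For $p,q\ne x$, put
\begin{equation}\label{eq:kappa}
\kappa(p,x,q):=\frac{|px|^2+S|xq|^2-|pq|^2}{2|px||xq|}
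=\cos\ang pxq+\frac{(S-1)|xq|}{2|px|}.
\end{equation}
This continuous quantity controls how fast $\dd_p$ can decrease on the way from $x$ to $q$. The second inequality below is a finite form of the almost comparison inequality of \cite{HY1}.

\begin{lemma}\label{lem:kappa}
For $p,q\neq x$ and $w\in[xq]$,
\begin{gather}
\kappa(p,x,q)\le\frac{|px|-|pq|}{|xq|}+\frac{S|xq|}{2|px|},\label{eq:k1}\\
|pw|\ge|px|-\kappa(p,x,q)\,|xw|.\label{eq:k2}
\end{gather}
\end{lemma}

\begin{proof}
The first inequality follows from $|px|^2-|pq|^2\le2|px|(|px|-|pq|)$. For the second, write $\kappa=\kappa(p,x,q)$ and note that $\kappa\ge-1$. If $\kappa\ge1$, use the triangle inequality. Otherwise $\kappa^2\le S$, and \eqref{eq:S} gives
\[
|pw|^2\ge|px|^2-2\kappa|px||xw|+S|xw|^2\ge(|px|-\kappa|xw|)^2.\qedhere
\]
\end{proof}

Inequality \eqref{eq:k2} bounds distances only from below. The next estimate turns a lower bound for $\dd_q$ into an upper bound for $\dd_p$.

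\begin{proposition}[Opposite distance functions]\label{prop:key}
Let $\delta>0$. If $\kappa(p,x,q)<-1+\delta^2$, then $\dd_p+\dd_q$ is $2\sqrt S\,\delta$-Lipschitz on a neighborhood of $x$.
\end{proposition}

\begin{proof}
Choose $r>0$ such that $4r<\min\{|px|,|qx|\}$ and $\kappa(p,\cdot,q)<-1+\delta^2$ on $B(x,2r)$. Let $y,z\in B(x,r)$ be distinct. Divide $[yz]$ into $N$ arcs of equal length $t$ by points $y=x_0,\dots,x_N=z$. Take $N$ so large that $s:=\sqrt S\,t/\delta<r$.

For $0<i<N$, let $w\in[x_iq]$ satisfy $|x_iw|=s$. By \eqref{eq:k2} and the choice of $w$,
\[
|pw|\ge|px_i|+(1-\delta^2)s,\qquad |qw|=|qx_i|-s.
\]
The triangle inequality then gives
\[
|px_i|-|px_{i-1}|\le|wx_{i-1}|-(1-\delta^2)s,\qquad
|qx_{i+1}|-|qx_i|\le|wx_{i+1}|-s.
\]
Since $x_i$ is a midpoint of $x_{i-1}$ and $x_{i+1}$, inequality \eqref{eq:S} yields $|wx_{i-1}|^2+|wx_{i+1}|^2\le2(s^2+St^2)$. Hence
\[
|wx_{i-1}|+|wx_{i+1}|\le2\sqrt{s^2+St^2}\le2s+St^2/s.
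\]
Combining these inequalities, we obtain
\[
(|px_i|-|px_{i-1}|)+(|qx_{i+1}|-|qx_i|)\le\delta^2s+St^2/s=2\sqrt S\,\delta t.
\]
Sum over $i$ and let $N\to\infty$. The result is $|pz|-|py|+|qz|-|qy|\le2\sqrt S\,\delta|yz|$. Exchanging $y$ and $z$ completes the proof.
\end{proof}

Although we shall not use it, we note that the weak quadruple condition of \cite[Definition 3.1]{HY2} follows, with an angle excess that tends to $0$ with $\delta$.

\begin{corollary}[Weak quadruple condition]\label{cor:WQC}
Let $0<\delta\le\pi$. Let $x,p,y,z$ be distinct points with $\ang pxy\ge\pi-\delta$ and $|xz|\le|xy|\le|px|$. Suppose that $(S-1)|xz|/|xy|$ and $(S-1)|xy|/|px|$ are at most $2(1-\cos\delta)$. Then
\[
\ang pxy+\ang pxz+\ang yxz\le2\pi+\pi\big(\sqrt S\,\delta+\delta^2/2\big)^{1/2}.
\]
\end{corollary}

\begin{proof}
We have $\kappa(p,x,y)\le1-2\cos\delta<-1+\delta^2$. Apply Proposition~\ref{prop:key} and \eqref{eq:k2} to a point of $[xz]$ near $x$. This gives $\kappa(p,x,z)+\kappa(y,x,z)\ge-2\sqrt S\,\delta$. So the angles $\alpha=\ang pxz$ and $\beta=\ang yxz$ satisfy $\cos\alpha+\cos\beta\ge-2\sqrt S\,\delta-\delta^2$. If $\alpha+\beta=\pi+\theta$ with $\theta>0$, then $|\alpha-\beta|\le\pi-\theta$, and
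\[
\cos\alpha+\cos\beta=-2\sin\tfrac\theta2\cos\tfrac{\alpha-\beta}2\le-2\sin^2\tfrac\theta2\le-2\theta^2/\pi^2.
\]
This bounds $\theta$, and $\ang pxy\le\pi$ gives the claim.
\end{proof}

\section{Strainers and strainer maps}\label{sect:strainers}
\noindent
We now show that a strainer map is open, and that it is bi-Lipschitz wherever no further pair can be added to the strainer.

\subsection{Definitions}\label{subsect:defs}
\noindent
The following is \cite[Definitions 4.1 and 4.2]{HY2} with equal straightness and orthogonality parameters. We have written out the induction and listed the opposite points as part of the strainer.

\begin{definition}[Strainers]\label{def:strainer}
Let $k\ge1$ and $0<\delta<1/2$. A list $(p_1,q_1,\dots,p_k,q_k)$ of points other than $x$ is a \emph{$(k,\delta)$-strainer} at $x$ if:
\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item\label{S1} $|bx|<|ax|$ and $(S-1)|bx|<2(1-\cos\delta)|ax|$ whenever $b$ comes after $a$ in the list;
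\item\label{S2} $\ang p_ixq_i>\pi-\delta$ for all $i$;
\item\label{S3} $\ang axb>\pi/2-\delta$ whenever $a\in\{p_i,q_i\}$, $b\in\{p_j,q_j\}$ and $i<j$.
\end{enumerate}
Its \emph{strainer map} is $f=(f_1,\dots,f_k):=(\dd_{p_1},\dots,\dd_{p_k})$, which is $1$-Lipschitz. The set of points that have a $(k,\delta)$-strainer is $\A(k,\delta)$.
\end{definition}

The sets $\A(k,\delta)$ are open, decrease with $k$, and increase with $\delta$. If $w$ is an interior point of $[yz]$ close enough to $z$, then $(y,z)$ is a $(1,\delta)$-strainer at $w$. In particular $\A(1,\delta)$ is dense. By \eqref{eq:kappa}, a $(k,\delta)$-strainer at $x$ satisfies
\begin{equation}\label{eq:strainer}
\kappa(p_i,x,q_i)<1-2\cos\delta<-1+\delta^2,\qquad
\kappa(a,x,b)<\sin\delta+1-\cos\delta<2\delta,
\end{equation}
where $a,b$ are as in \ref{S3}.

For the rest of this section, fix a $(k,\delta)$-strainer at a point $x_0$, and assume that
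\begin{equation}\label{eq:small}
\eps:=3\sqrt S\,\delta<4^{-k-1}.
\end{equation}
In particular $\delta<8\eps<1/2$. Call an open ball $U$ about $x_0$ \emph{adapted} if:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item\label{Ua} the same list is a $(k,\delta)$-strainer at every point of $U$;
\item\label{Ub} each $\dd_{p_i}+\dd_{q_i}$ is $2\sqrt S\,\delta$-Lipschitz on $U$;
\item\label{Uc} $S\operatorname{diam}U\le(1-\cos\delta)|ay|$ for all $y\in U$ and all points $a$ of the list.
\end{enumerate}
By \eqref{eq:strainer} and Proposition~\ref{prop:key}, all sufficiently small balls about $x_0$ are adapted. Fix such a ball $U$.

\begin{lemma}[Almost orthogonality]\label{lem:orth}
Let $y\in U$, $z\in X\setminus\{y\}$ and $\eta\ge0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item\label{o1} If $\kappa(p_i,y,z)\le\eta$ and $\kappa(q_i,y,z)\le\eta$, then $|f_i(w)-f_i(y)|\le(\eta+\eps)|yw|$ for all $w\in[yz]\cap U$.
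\item\label{o2} If $z\in U$ and $\|f(y)-f(z)\|\le\eta|yz|$, then $\kappa(a,y,z)\le\eta+\eps$ for all points $a$ of the list.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:k2}, each of $\dd_{p_i}$ and $\dd_{q_i}$ decreases by at most $\eta|yw|$ from $y$ to $w$. By \ref{Ub}, each therefore increases by at most $(\eta+2\sqrt S\,\delta)|yw|$.

(ii) By \ref{Ub}, we have $|ay|-|az|\le(\eta+2\sqrt S\,\delta)|yz|$. Insert this in \eqref{eq:k1}, whose last term is at most $\delta$ by \ref{Uc}.
\end{proof}

The next lemma is the source of both the charts and the estimates for singular sets.

\begin{lemma}[Adding a pair]\label{lem:add}
Let $w,y,z\in U$, and suppose that $(y,z)$ is a $(1,\delta)$-strainer at $w$. If
\[
\|f(y)-f(w)\|\le3\eps|yw|\quad\text{and}\quad\|f(z)-f(w)\|\le3\eps|zw|,
\]
then $w\in\A(k+1,8\eps)$.
\end{lemma}

\begin{proof}
Append $(y,z)$ to the list. Conditions \ref{S1} and \ref{S2} hold at $w$ by \ref{Ua}, \ref{Uc} and the hypothesis. If $a$ is an old point and $b\in\{y,z\}$, then Lemma~\ref{lem:orth}\ref{o2} gives $\cos\ang awb\le\kappa(a,w,b)\le4\eps<\sin8\eps$. This is \ref{S3} with parameter $8\eps$.
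\end{proof}

\subsection{Openness and bi-Lipschitz property of strainer maps}

\begin{proposition}[Openness]\label{prop:open}
The map $f:U\to\R^k$ is open. In particular, $\dim_H U\ge k$.
\end{proposition}

\begin{proof}
For $v\in\R^k$, put $h(y)=\sum_{i=1}^k4^{-i}|f_i(y)-v_i|$. We claim that if $y\in U$ and $f(y)\ne v$, then there are points $w$ arbitrarily close to $y$ with
\begin{equation}\label{eq:descent}
h(w)<h(y)-\eps|yw|.
\end{equation}
Choose $j$ with $f_j(y)\ne v_j$. Move a small distance $t$ from $y$ to a point $w$, along $[yp_j]$ if $f_j(y)>v_j$ and along $[yq_j]$ otherwise. By \eqref{eq:k2} and \eqref{eq:strainer}, the term $|f_j-v_j|$ decreases by at least $(1-\delta^2)t\ge3t/4$. For $i>j$, the coordinate $f_i$ changes by at most $t$. For $i<j$, it changes by at most $2\eps t$, by \eqref{eq:strainer} and Lemma~\ref{lem:orth}\ref{o1} with $\eta=\eps$. Using $\eps<4^{-j-1}$, we get
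\[
h(w)-h(y)\le\Big(-\frac34\,4^{-j}+\frac13\,4^{-j}+\frac{2\eps}3\Big)t\le-4^{-j-1}t<-\eps t.
\]

Now let $\bar B(y_0,2\rho)\subset U$ and $\|v-f(y_0)\|\le\eps\rho$. Then $h(y_0)\le\eps\rho$. Applied to this closed ball, \ref{F:Ek} gives a point $y\in\bar B(y_0,\rho)$ at which \eqref{eq:descent} fails for all nearby $w$. Hence $f(y)=v$, so $f$ is open. The dimension bound follows because $f$ is Lipschitz.
\end{proof}

\begin{proposition}[Charts]\label{prop:chart}
If $U=B(x_0,2r)$ does not meet $\A(k+1,8\eps)$, then $f$ is a bi-Lipschitz homeomorphism from $B(x_0,r)$ onto an open subset of $\R^k$.
\end{proposition}

\begin{proof}
In view of Proposition~\ref{prop:open}, it suffices to rule out distinct points $y,z\in B(x_0,r)$ with $\|f(y)-f(z)\|\le\eps|yz|$. For such points, Lemma~\ref{lem:orth}\ref{o2} gives $\kappa(a,y,z)\le2\eps$ and $\kappa(a,z,y)\le2\eps$ for all $a$ in the list. Apply Lemma~\ref{lem:orth}\ref{o1} from both ends of $[yz]\subset U$. Every $w\in[yz]$ then satisfies the two inequalities of Lemma~\ref{lem:add}. If $w\neq z$ is close to $z$, then $(y,z)$ is a $(1,\delta)$-strainer at $w$. So $w\in\A(k+1,8\eps)$, a contradiction.
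\end{proof}

\section{Dimension and measure contraction property}\label{sect:measure}
\noindent
In this section $X$ is $S$-concave and Busemann concave. We find one chart, and then use contraction along geodesics to spread its dimension over the whole space.

\begin{definition}[Strainer number]
The \emph{strainer number} at $x$ is the supremum of those $k$ for which $x$ lies in the closure of $\A(k,\delta)$ for every $0<\delta<1/2$. The strainer number of $X$ is the supremum of these numbers over $x\in X$.
\end{definition}

Since $\A(1,\delta)$ is dense, the strainer number at every point is at least $1$.

\begin{lemma}[Kell]\label{lem:contract}
Suppose that some ball in $X$ has positive finite $\Hm^m$-measure, where $m\ge1$. Then so does every ball, the space $X$ is doubling and proper, and $(X,\dd,\Hm^m)$ satisfies $\mathrm{MCP}(0,m)$.
\end{lemma}

\begin{proof}
Fix $x$. For each $y$, choose a constant-speed geodesic $\gamma_y$ from $x$ to $y$, and put $\Phi_t(y)=\gamma_y(t)$ for $0<t\le1$. Busemann concavity gives $|\Phi_t(y)\Phi_t(z)|\ge t|yz|$. Therefore
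\begin{equation}\label{eq:contract}
t^m\,\Hm^m(\Phi_t^{-1}(E))\le\Hm^m(E)\qquad\text{for all }E\subset X.
\end{equation}
Taking $E=B(x,r)$ and $t=r/R$, we obtain the Bishop--Gromov inequality
\[
\Hm^m(B(x,R))\le(R/r)^m\,\Hm^m(B(x,r))\qquad(0<r\le R).
\]
Every ball is contained in some $B(x,R)$, and $x$ is arbitrary. So all balls have positive finite measure, and $\Hm^m$ is a doubling measure. Hence $X$ is doubling and proper.

The geodesics from $x$ of length at most $R$ now form a compact set. By \ref{F:FM}, applied for $R=1,2,\dots$, we may choose $y\mapsto\gamma_y$ to be Borel. Let $\Pi$ be the image of $\Hm^m|_A/\Hm^m(A)$ under this map. For Borel sets $E$, \eqref{eq:contract} gives
\[
t^m\,\Hm^m(A)\,(e_t)_*\Pi(E)=t^m\,\Hm^m(A\cap\Phi_t^{-1}(E))\le\Hm^m(E).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:MCP}
The strainer number at every point of $X$ equals $\dim_H X$. If this number is finite, then all the conclusions of Theorem~\ref{thm:1} hold, and $X$ is doubling and proper.
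\end{proposition}

\begin{proof}
Let $m$ be the strainer number at $x$. If $m=\infty$, then no $\A(k,\delta)$ is empty, and Proposition~\ref{prop:open} gives $\dim_H X=\infty$.

Suppose that $m<\infty$. Some open neighborhood $V$ of $x$ then misses $\A(m+1,\delta')$ for some $\delta'$. Choose $\delta$ so small that \eqref{eq:small} holds with $k=m$ and that $8\eps\le\delta'$. The set $V$ contains a point of $\A(m,\delta)$, but no point of $\A(m+1,8\eps)$. By Proposition~\ref{prop:chart}, some ball in $V$ is bi-Lipschitz homeomorphic to a bounded open subset of $\R^m$. This ball has positive finite $\Hm^m$-measure, so Lemma~\ref{lem:contract} applies. In particular, every nonempty open set has Hausdorff dimension $m$. The topological dimension of $X$ is at least $m$ because $X$ contains an $m$-cube, and at most $m$ by \ref{F:Sz}.
\end{proof}

\section{Manifold and singular structures}\label{sect:singular}
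\noindent
We treat the singular sets first. The manifold part and the tangent cones are then read off from the charts.

\subsection{Singular strata}

\begin{lemma}[Almost straight triples]\label{lem:triple}
Let $X$ be doubling and $S$-concave, and let $0<\delta<1/2$. Suppose that $y_j\to x$ and $y_j\ne x$. Then there are indices $i,j$ such that $|xy_j|\le|xy_i|/2$ and $(y_i,x)$ is a $(1,\delta)$-strainer at $y_j$.
\end{lemma}

\begin{proof}
Put $r_j=|xy_j|$ and $\lambda=1-\cos(\delta/2)\le\delta^2/8$. After passing to a subsequence, we may assume that $Sr_j\le\lambda r_i$ whenever $i<j$. Let $\gamma_j$ be a unit-speed geodesic from $x$ to $y_j$.

Suppose that $\ang y_ixy_j\ge\delta/2$ for all $i<j$. Then $\kappa(y_i,x,y_j)\le1-\lambda/2$. For $0<t\le r_j$, \eqref{eq:k2} gives
\[
|\gamma_i(t)\gamma_j(t)|\ge|y_i\gamma_j(t)|-|y_i\gamma_i(t)|
\ge r_i-(1-\lambda/2)t-(r_i-t)=\lambda t/2.
\]
So for every $N$, the ball $\bar B(x,r_N)$ contains $N$ points that are $\lambda r_N/2$-separated. This contradicts doubling.

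Hence $\ang y_ixy_j<\delta/2$ for some $i<j$. In the same comparison triangle, the angle at $y_i$ is opposite the shortest side, and its sine is at most $r_j/r_i\le\delta^2/8$. That angle is thus also less than $\delta/2$, and so $\ang y_iy_jx>\pi-\delta$. Finally, $|y_iy_j|\ge r_i/2>r_j$ and $(S-1)r_j\le\lambda r_i<2(1-\cos\delta)|y_iy_j|$, which is \ref{S1}.
\end{proof}

\begin{theorem}[Singular sets]\label{thm:singular}
Let $X$ be doubling and $S$-concave, and let $0<\delta<1/2$. Then $X\setminus\A(1,\delta)$ has no accumulation point. For every $k\ge1$, the set $X\setminus\A(k,\delta)$ is a countable union of bi-Lipschitz images of subsets of $\R^{k-1}$. In particular, its Hausdorff dimension is at most $k-1$.
\end{theorem}

\begin{proof}
The first assertion is immediate from Lemma~\ref{lem:triple}. By separability, $X\setminus\A(1,\delta)$ is then countable, which is the case $k=1$.

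Assume the second assertion for $k$ and all $\delta$. Given $0<\delta'<1/2$, choose $\delta$ such that \eqref{eq:small} holds and $8\eps\le\delta'$. The complement of $\A(k,\delta)$ is covered by the induction hypothesis, and $\A(k,\delta)$ is a countable union of adapted balls. It therefore suffices to decompose
\[
E:=U\setminus\A(k+1,\delta')
\]
for one adapted ball $U$ with strainer map $f:U\to\R^k$.

We claim that for each $x\in E$ there is $\rho(x)>0$ such that
\begin{equation}\label{eq:colip}
\|f(y)-f(x)\|\ge\eps|xy|\qquad\text{for all }y\in E\cap B(x,\rho(x)).
\end{equation}
Otherwise, there are points $y_j\in E\setminus\{x\}$ with $y_j\to x$ and $\|f(y_j)-f(x)\|<\eps|xy_j|$. Take $i,j$ from Lemma~\ref{lem:triple}. Since $|xy_j|\le|xy_i|/2$,
\[
\|f(y_i)-f(y_j)\|\le\eps(|xy_i|+|xy_j|)\le3\eps(|xy_i|-|xy_j|)\le3\eps|y_iy_j|.
\]
Lemma~\ref{lem:add}, applied to the pair $(y_i,x)$ at $y_j$, gives $y_j\in\A(k+1,8\eps)\subset\A(k+1,\delta')$. This contradicts $y_j\in E$ and proves the claim.

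For each integer $l\ge1$, divide $\{x\in E:\rho(x)>1/l\}$ into countably many sets of diameter at most $1/l$. These sets cover $E$, and by \eqref{eq:colip} the map $f$ is bi-Lipschitz on each of them.
\end{proof}

\subsection{Topological manifold part and stratification}
\noindent
From now on, $X$ is an $S$-concave Busemann concave space of finite dimension $n$. It is doubling by Proposition~\ref{prop:MCP}, so Lemma~\ref{lem:cone} and Theorem~\ref{thm:singular} apply.

\begin{theorem}[Manifold part]\label{thm:manifold}
For $0<\delta<1/2$, the set $\A(n,\delta)$ is open, dense and of full $\Hm^n$-measure. If $\delta<4^{-n-2}/(72S)$, then each of its points has an open neighborhood that a strainer map takes bi-Lipschitz homeomorphically onto an open subset of $\R^n$.
\end{theorem}

\begin{proof}
The set is open by definition, and dense because the strainer number is $n$ at every point. Its complement has dimension at most $n-1$ by Theorem~\ref{thm:singular}.

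If $\delta<4^{-n-2}/(72S)$, then \eqref{eq:small} holds for $(n,\delta)$, and it also holds with $(n+1,8\eps)$ in place of $(k,\delta)$. Since $\dim_H X=n$, Proposition~\ref{prop:open} forces $\A(n+1,8\eps)=\emptyset$. Proposition~\ref{prop:chart} now applies at every point of $\A(n,\delta)$.
\end{proof}

\begin{corollary}[Stratification]\label{cor:strata}
Let $0<\delta<4^{-n-2}/(72S)$, and put
\[
X_0=X\setminus\A(1,\delta),\qquad X_k=\A(k,\delta)\setminus\A(k+1,\delta)\ \ (0<k<n),\qquad X_n=\A(n,\delta).
\]
These sets partition $X$ and satisfy $\dim_H X_k\le k$. The set $X_0$ is discrete, and $X_n$ is an open dense topological $n$-manifold.
\end{corollary}

\begin{proof}
The sets $\A(k,\delta)$ decrease with $k$. Apply Theorems~\ref{thm:singular} and~\ref{thm:manifold}.
\end{proof}

\subsection{Rectifiability and Banach tangent cones}

\begin{proposition}\label{prop:rect}
The space $X$ is $n$-rectifiable. Its Gromov--Hausdorff tangent cone is unique at every point, and is an $n$-dimensional Banach space at $\Hm^n$-almost every point.
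\end{proposition}

\begin{proof}
Uniqueness is Lemma~\ref{lem:cone}. By Theorem~\ref{thm:manifold}, countably many bi-Lipschitz strainer charts $f:W\to\Omega\subset\R^n$ cover almost all of $X$. This gives rectifiability.

Let $g=f^{-1}$, let $v\in\Omega$ be a point where \ref{F:Ki} holds, and put $x=g(v)$. Since $f$ is $1$-Lipschitz, $N_v\ge\|\cdot\|$, so $N_v$ is a norm. Fix $R>0$, and consider the map $a\mapsto g(v+\lambda a)$ from $(\{\|a\|\le R\},N_v)$ to $(X,\dd/\lambda)$. Its distortion tends to $0$ with $\lambda$ by \ref{F:Ki}. Its image contains $B(x,\lambda R)$ for small $\lambda$, because $W$ is open and $f$ is $1$-Lipschitz. Hence $(X,\dd/\lambda,x)\to(\R^n,N_v,0)$, and $T_xX$ is isometric to $(\R^n,N_v)$. The remaining points of $W$ form a Lipschitz image of a null set.
\end{proof}

\begin{corollary}\label{cor:convex}
Suppose that $X$ is also locally $p$-uniformly convex with $p\ge S+1$. Then every tangent cone is uniquely geodesic. Every tangent cone that is a Banach space is $2$-uniformly smooth and $p$-uniformly convex, and its norm is strictly convex.
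\end{corollary}

\begin{proof}
Let $a,b\in T_xX$. Approximate them by points of the rescaled spaces $(X,\dd/\lambda)$, and join those points by geodesics. A subsequence of the midpoints converges to a midpoint $m$ of $a$ and $b$. Inequalities \eqref{eq:S} and \eqref{eq:p} are invariant under scaling and pass to the limit. So for all $y\in T_xX$,
\begin{align*}
|ym|^2&\ge\tfrac12|ya|^2+\tfrac12|yb|^2-\tfrac S4|ab|^2,\\
|ym|^p&\le\tfrac12|ya|^p+\tfrac12|yb|^p-2^{-p}|ab|^p.
\end{align*}
If $y$ is any midpoint of $a$ and $b$, the second inequality gives $y=m$. Thus the complete space $T_xX$ has unique midpoints, and so it is uniquely geodesic.

If $T_xX$ is a Banach space, it follows that $m=(a+b)/2$. For $y=0$, the two inequalities are $2$-uniform smoothness and $p$-uniform convexity of the norm. The latter implies strict convexity.
\end{proof}

This completes the proofs of Theorems~\ref{thm:1}--\ref{thm:4}.

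\section{Further problems and discussion}\label{sect:problems}
\noindent
Busemann concavity was used only to construct tangent cones and in Lemma~\ref{lem:contract}. The charts of Section~\ref{sect:strainers} exist under $S$-concavity alone, and Theorem~\ref{thm:singular} needs only doubling in addition.

The proof of Theorem~\ref{thm:singular} gives no control on the radii $\rho(x)$. It shows that $X\setminus\A(k,\delta)$ has $\sigma$-finite $\Hm^{k-1}$-measure, but provides no bound. The quantitative results of \cite{LN,LiN} suggest the following question.

\begin{problem}
Let $X$ be a finite-dimensional $S$-concave Busemann concave space. Is the $\Hm^{k-1}$-measure of $X\setminus\A(k,\delta)$ locally finite?
\end{problem}

\end{document}
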